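\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BC}{\mathbb C}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\md}{\mathsf d}
\newcommand{\br}[1]{\{#1\}}
\newcommand{\slto}{\mathfrak{sl}(2|1)}
\newcommand{\UqH}{\mathrm U_q^H\mathfrak{sl}(2|1)}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bff}{\mathbf f}

\begin{document}

\title[The Links--Gould cabling formula]{A supertrace proof of the cabling formula
for the colored Links--Gould polynomial}
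\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis, Harper, Kashaev, Kohli and Wagner expressed the Links--Gould polynomial
of the parallels of a knot through its colored Links--Gould polynomials. We give a
short proof of their formula, using the ordinary supertrace against one explicit
operator attached to the odd simple root of $\slto$. Its compatibility with partial
traces follows from two supercommutators, and the coefficients of the formula come
from a telescoping sum.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

This paper is about the relation between two ways of refining the Links--Gould
polynomial of a knot: taking parallel copies of the knot, and coloring it by larger
representations of $\slto$.

We first recall the polynomials, in the conventions of~\cite{GHKKW}. The quantum group
$\UqH$ has a family of modules $V(k,\beta)$ of dimension $4(k+1)$ and highest weight
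$(k,\beta)\in\BZ_{\geq0}\times\BC$, whose highest weight vector has parity $k\bmod 2$.
A $0$-framed knot $K$, cut open and colored by $V(k,\beta)$, acts by a scalar. This
scalar is a Laurent polynomial $\LG^{(k+1)}_K(q^\beta,q)$. The case $k=0$ is the link
invariant of Links and Gould~\cite{LG}. Write $K^{(n,0)}$ for the link formed by $n$
parallel copies of $K$, and $\br{x}=q^x-q^{-x}$. Our goal is the main theorem
of Garoufalidis, Harper, Kashaev, Kohli and Wagner.

\begin{theorem}[{\cite[Thm.~1.1]{GHKKW}}]
\label{thm.cable}
Let $K$ be a $0$-framed knot and $n\geq1$. Then
\begin{equation}
\label{cable}
\LG^{(1)}_{K^{(n,0)}}(q^\alpha,q)=\sum_{\substack{k,\ell\geq0\\ k+\ell\leq n-1}}
m^{(n)}_{k,\ell}\,A^{(n)}_{k,\ell}(q^\alpha,q)\,\LG^{(k+1)}_K(q^{n\alpha+\ell},q)\,.
\end{equation}
Here $V(k,n\alpha+\ell)$ occurs $m^{(n)}_{k,\ell}$ times in $V(0,\alpha)^{\otimes n}$,
and
\begin{equation}
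\label{A}
A^{(n)}_{k,\ell}(q^\alpha,q)=(-1)^k
\frac{\br{k+1}\br{\alpha}\br{\alpha+1}}{\br1\br{n\alpha+\ell}\br{n\alpha+k+\ell+1}}\,.
\end{equation}
\end{theorem}

For a simple Lie algebra, such a formula is proved by splitting a quantum trace over
the summands of a tensor power; see for instance~\cite{MS}. For $\slto$ that trace
vanishes. One has to leave a strand open and compute a partial trace, and this is the
difficulty of Theorem~\ref{thm.cable}. We remove it by turning the partial trace back
into a full supertrace.

Let $B\subset\UqH$ be the Hopf subalgebra generated by $E_2$, $F_2$ and $K_2^{\pm1}$,
the generators of the odd simple root. Call a finite-dimensional $B$-module
\emph{generic} if $K_2-K_2^{-1}$ is invertible on it. Every generic module carries
the operator
\begin{equation}
\label{omega}
\omega=\br1\,\frac{E_2F_2}{K_2\,(K_2-K_2^{-1})^2}\,.
\end{equation}
Let $\str$ denote the ordinary supertrace, and $\ptr_N$ the operation of closing a
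strand colored by $N$ on the right.

\begin{theorem}
\label{thm.trace}
Let $M$ and $N$ be $B$-modules such that $M$ and $M\otimes N$ are generic. For every
even $B$-linear endomorphism $g$ of $M\otimes N$,
\begin{equation}
\label{trace}
\str_M\big(\ptr_N(g)\,\omega\big)=\str_{M\otimes N}(g\,\omega)\,.
\end{equation}
\end{theorem}

The proof, in Section~\ref{sub.prooftrace}, consists of two supercommutators. When
$g$ is the operator of a long knot, the right side of~\eqref{trace} is a sum over
composition factors. The supertrace of $\omega$ on each factor telescopes
(Lemma~\ref{lem.dim}), and Theorem~\ref{thm.cable} follows.

Let us compare this with earlier work. The proof in~\cite{GHKKW} shows that typical
modules are projective, constructs the projective cover of the unit to check
unimodularity, and applies the existence theorem for modified traces of~\cite{GKP}.
It then finds the modified dimensions from an open Hopf link and sums over a direct
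sum decomposition. One can shorten this by using the renormalized invariant of Geer
and Patureau-Mirand~\cite{GP}, see also~\cite{GPT}. That invariant in turn rests on
the splitting of typical modules, an ambidextrous module, the open Hopf link, and a
topological argument that moves the cut from one edge to another. Recently
Garoufalidis and Yu~\cite{GY} extended the formula to links, using a calculus of
$\slto$-webs and its skein algebra of the annulus. The present proof needs none of
these tools, and no entry of the $R$-matrix. We assume only the ribbon structure and
the modules that are needed to define the two sides of~\eqref{cable}.

Several ideas below are borrowed. We keep the outer scheme of~\cite{GHKKW}, which is
to apply a trace to the natural endomorphism defined by a long knot. The numbers
in Lemma~\ref{lem.dim} are the modified dimensions of~\cite{GP}, and the character
computation follows~\cite[Lem.~1.3]{GP}. The multiplicities were studied by
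Anghel~\cite{An} and are computed in~\cite{GY}. Partial supertraces for type I
superalgebras were studied earlier by Gould, Links and Zhang~\cite{GLZ}.
Theorem~\ref{thm.trace} is an explicit form of the modified trace for quantum
$\mathfrak{gl}(1|1)$, whose weights appear in Viro's work~\cite{Vi}. Pulling a
modified trace back from a Hopf subalgebra that contains the pivot is an idea
of Fontalvo Orozco and Gainutdinov~\cite{FOG}, developed in~\cite{BGR}. What we add,
and have not found elsewhere, is its use here: the pivot $K_2^{-2}$ of $\UqH$ lies in
the small algebra $B$, so the single operator~\eqref{omega} accounts for all the
coefficients~\eqref{A}.

\begin{remark}
The other results of~\cite{GHKKW} are not reproved here. For later progress on them,
see~\cite{GLN} for the genus bounds and~\cite{Liu} for the comparison with the
$V_n$-polynomials.
\end{remark}

\section{Basics on supertraces}

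Throughout, $q\in\BC^\times$ is not a root of unity, and a logarithm of $q$ is fixed.
Modules are finite-dimensional complex super vector spaces, and $\bar v$ is the parity
of $v$. Tensor products of operators obey the Koszul sign rule. The bracket
$[\cdot,\cdot]$ is the supercommutator, on which $\str$ vanishes.

\subsection{Preliminaries}

Put $e=\br1E_2$, $f=F_2$ and $\kappa=K_2$. The elements $e,f$ are odd, $\kappa$ is
even and central in $B$, and
\begin{gather}
\label{Brel}
e^2=f^2=0,\qquad ef+fe=\kappa-\kappa^{-1},\\
\label{Bcop}
\Delta(e)=e\otimes\kappa+1\otimes e,\qquad
\Delta(f)=f\otimes1+\kappa^{-1}\otimes f,\qquad
\Delta(\kappa)=\kappa\otimes\kappa\,.
\end{gather}
In this notation $\omega=ef\,\kappa^{-1}(\kappa-\kappa^{-1})^{-2}$. We only consider
$B$-modules on which $\kappa$ is diagonalizable. Subquotients of a generic module are
generic, and $\omega$ induces $\omega$ on them.

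Choose homogeneous bases $(v_i)$ of $M$ and $(w_j)$ of $N$ with
$\kappa w_j=\kappa_jw_j$. For an even operator $g$ on $M\otimes N$ with
$g(v_i\otimes w_j)=\sum g_{ij}^{i'j'}v_{i'}\otimes w_{j'}$, the \emph{partial trace}
is
\begin{equation}
\label{ptr}
\ptr_N(g)\,v_i=\sum_{i',j}(-1)^{\bar w_j}\kappa_j^{-2}\,g_{ij}^{i'j}\,v_{i'}\,.
\end{equation}
Comparing matrix entries gives, for every even operator $h$ on $M$,
\begin{equation}
\label{fubini}
\str_M\big(\ptr_N(g)\,h\big)=\str_{M\otimes N}\big(g\,(h\otimes\kappa^{-2})\big)\,.
\end{equation}

\begin{lemma}
\label{lem.exact}
If $M$ is generic, then $\ker f=fM$ and
$\str_M(\omega)=\str_{M/fM}\big((\kappa^2-1)^{-1}\big)$.
\end{lemma}

\begin{proof}
Let $p=ef(\kappa-\kappa^{-1})^{-1}$. It vanishes on $\ker f\supset fM$, and
$1-p=fe(\kappa-\kappa^{-1})^{-1}$ maps $M$ into $fM$. So $\ker f=fM$, and $p$ is zero
on $fM$ and the identity on $M/fM$. Finally $\omega=p\,(\kappa^2-1)^{-1}$.
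\end{proof}

\subsection{Proof of Theorem~\ref{thm.trace}}
\label{sub.prooftrace}

On $M\otimes N$ consider the odd operators
\[
\bfe=\Delta(e),\qquad \bff=\Delta(f),\qquad e'=e\otimes1,\qquad f'=f\otimes1,
\]
and the even operators
\[
a=\kappa\otimes1,\qquad b=1\otimes\kappa,\qquad u=a-a^{-1},\qquad w=ab-(ab)^{-1}.
\]
The even ones commute with all eight, and are invertible because $M$ and $M\otimes N$
are generic. By~\eqref{Brel} and~\eqref{Bcop},
\[
[\bfe,\bff]=w,\qquad [\bfe,f']=bu,\qquad [\bff,e']=u,\qquad
[\bfe,e']=[\bff,\bff]=0\,.
\]
The super Leibniz rule now gives
\begin{equation}
\label{two}
[\bfe,\;\bff e'f']=w\,e'f'+bu\,\bff e',\qquad\quad
[\bff,\;\bfe\bff e']=w\,\bff e'+u\,\bfe\bff\,.
\end{equation}
Multiply the first equation by $w$ and the second by $bu$, and subtract. The left
side of the result is $w[\bfe,\bff e'f']-bu[\bff,\bfe\bff e']$, and the right side is
$w^2e'f'-bu^2\,\bfe\bff$. Dividing by $ab^2u^2w^2$, we find odd operators $X,Y$ with
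\[
[\bfe,X]+[\bff,Y]=\frac{e'f'}{au^2}\,b^{-2}-\frac{\bfe\bff}{ab\,w^2}
=\omega_M\otimes\kappa^{-2}-\omega_{M\otimes N}\,.
\]
Since $g$ is even and commutes with $\bfe$ and $\bff$,
\[
\str\big(g\,(\omega_M\otimes\kappa^{-2})\big)-\str\big(g\,\omega_{M\otimes N}\big)
=\str[\bfe,gX]+\str[\bff,gY]=0\,.
\]
By~\eqref{fubini}, this is~\eqref{trace}. \qed

\section{Representation theory for \texorpdfstring{$\UqH$}{UqH sl(2|1)}}

\subsection{The quantum group and its modules}
\label{sub.def}

Let $(a_{ij})=\left(\begin{smallmatrix}2&-1\\-1&0\end{smallmatrix}\right)$. The
superalgebra $\UqH$ has generators $H_i,K_i^{\pm1},E_i,F_i$ for $i=1,2$, of which only
$E_2$ and $F_2$ are odd. The $H_i$ and $K_i$ commute, and
\begin{gather*}
[H_i,E_j]=a_{ij}E_j,\quad [H_i,F_j]=-a_{ij}F_j,\quad
K_iE_j=q^{a_{ij}}E_jK_i,\quad K_iF_j=q^{-a_{ij}}F_jK_i,\\
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{\br1},\qquad E_2^2=F_2^2=0\,.
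\end{gather*}
There are also two Serre relations, which we will not need explicitly. The $H_i$ are
primitive, the $K_i$ are group-like, and
\[
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i\,.
\]
Since $a_{22}=0$, these formulas contain~\eqref{Brel} and~\eqref{Bcop}.

A \emph{weight module} is a module on which the $H_i$ are diagonalizable and
$K_i=q^{H_i}$. Morphisms are even. The colored Links--Gould polynomials are defined
from the following two standard pieces of data; see~\cite{KT,Ya}, \cite[Sec.~1]{GP}
and~\cite[Sec.~2]{GLN}.

\begin{enumerate}
\item Weight modules form a ribbon category with pivot $K_2^{-2}$. The coevaluation
is $1\mapsto\sum_jw_j\otimes w_j^*$, and the right evaluation is
$w\otimes\phi\mapsto(-1)^{\bar w\bar\phi}\phi(K_2^{-2}w)$. Thus closing a strand on
the right is the operation~\eqref{ptr}.
\item The Kac module $V(k,\beta)$ is generated by a vector $v$ of weight $(k,\beta)$
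and parity $k\bmod2$ with $E_1v=E_2v=F_1^{k+1}v=0$. With
$F_{12}=F_2F_1-q^{-1}F_1F_2$, it has the basis
\begin{equation}
\label{basis}
F_2^{\,r}F_{12}^{\,s}F_1^{\,i}v,\qquad r,s\in\{0,1\},\quad 0\leq i\leq k\,.
\end{equation}
\end{enumerate}

The character $\ch M$ of a weight module is the sum of the monomials
$x^{\lambda_1+\lambda_2}y^{\lambda_2}$ over its weights $(\lambda_1,\lambda_2)$, with
multiplicity. The operators $F_1$, $F_2$ and $F_{12}$ multiply the monomial of a
weight vector by $y/x$, $x$ and $y$. Hence
\begin{equation}
\label{char}
\ch V(k,\beta)=(1+x)(1+y)(xy)^\beta s_k,\qquad s_k=\frac{x^{k+1}-y^{k+1}}{x-y}\,.
\end{equation}
In particular, $V(k,\beta)$ is generic exactly when $\br{\beta+j}\neq0$ for
$0\leq j\leq k+1$.

\subsection{Modified dimension}

\begin{lemma}
\label{lem.dim}
If $V(k,\beta)$ is generic, then
\begin{equation}
\label{dim}
\md(k,\beta):=\str_{V(k,\beta)}(\omega)
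=(-1)^k\frac{\br{k+1}}{\br\beta\br{\beta+k+1}}\,.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{basis}, the cokernel of $F_2$ has the basis $F_1^iv$, $F_{12}F_1^iv$ for
$0\leq i\leq k$. These vectors have parities $k$ and $k+1$, and $K_2$ acts on them by
$q^{\beta+i}$ and $q^{\beta+i+1}$. Lemma~\ref{lem.exact} gives
\[
(-1)^k\md(k,\beta)
=\sum_{i=0}^k\Big(\frac1{q^{2(\beta+i)}-1}-\frac1{q^{2(\beta+i+1)}-1}\Big)
=\frac1{q^{2\beta}-1}-\frac1{q^{2(\beta+k+1)}-1}\,,
\]
which is~\eqref{dim}.
\end{proof}

\subsection{Simple modules and fusion rules}

The two lemmas of this section are known~\cite{Kac,GP,An,GY}. We prove them to keep
the argument self-contained.

\begin{lemma}
\label{lem.simple}
If $V(k,\beta)$ is generic, then it is simple.
\end{lemma}

\begin{proof}
Let $M$ be a nonzero submodule, and put
$\chi=(xy)^{-\beta}\ch M\in\BZ[x^{\pm1},y^{\pm1}]$. By Lemma~\ref{lem.exact}, $F_2$
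maps $M/F_2M$ isomorphically onto $F_2M$, so $1+x$ divides $\chi$. Each eigenspace of
$H_1+2H_2$ in $M$ is a module over the copy of $\mathrm U_q\mathfrak{sl}(2)$ generated
by $E_1,F_1,K_1^{\pm1}$, so its $H_1$-weights are symmetric about $0$. This says that
$\chi$ is symmetric in $x$ and $y$. Therefore $(1+x)(1+y)$ divides $\chi$, and the
highest and lowest total degrees of $\chi$ differ by at least $2$.

By~\eqref{char}, the only possible degrees are $k$, $k+1$ and $k+2$. So degree $k$
occurs, that is, $M$ contains some $F_1^iv$ with $i\leq k$. It then contains
$E_1^iF_1^iv$, a nonzero multiple of the generator $v$.
\end{proof}

From now on fix $n\geq1$, put $V=V(0,\alpha)$, and assume that
\begin{equation}
\label{gen}
\br{n\alpha+j}\neq0\qquad\text{for }0\leq j\leq n\,.
\end{equation}
This says precisely that no denominator in~\eqref{cable} vanishes. It also says that
$V^{\otimes n}$ is generic. The cases $j=0$ and $j=n$ imply
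$\br\alpha\br{\alpha+1}\neq0$, so $V$ is generic too.

\begin{lemma}
\label{lem.fusion}
The composition factors of $V^{\otimes n}$ are the modules $V(k,n\alpha+\ell)$ with
$k,\ell\geq0$ and $k+\ell\leq n-1$. Their multiplicities are
\begin{equation}
\label{mult}
m^{(n)}_{k,\ell}=\frac{k+1}n\binom n\ell\binom n{k+\ell+1}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $P=(1+x)^{n-1}(1+y)^{n-1}$. The coefficient of $x^iy^j$ in
\[
(x-y)P=(1+x)^n(1+y)^{n-1}-(1+x)^{n-1}(1+y)^n
\]
is $\frac{i-j}n\binom ni\binom nj$. Pair the terms $x^iy^j$ and $x^jy^i$, where
$j=\ell$ and $i=k+\ell+1\leq n$, and divide by $x-y$. With the numbers~\eqref{mult},
this gives
\[
P=\sum_{k+\ell\leq n-1}m^{(n)}_{k,\ell}\,(xy)^\ell s_k\,,
\qquad\text{hence}\qquad
\ch V^{\otimes n}=\sum_{k+\ell\leq n-1}m^{(n)}_{k,\ell}\,\ch V(k,n\alpha+\ell)\,.
\]
The modules on the right are generic by~\eqref{gen}, so they are simple.

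A simple weight module is determined up to parity by its highest weight, and all its
other weights are lower. By triangularity, the character of a weight module therefore
determines its composition factors up to parity. In $V$, a vector of weight
$(\lambda_1,\lambda_2)$ has parity $\lambda_1\bmod2$, and this property passes to
subquotients of $V^{\otimes n}$. So a factor of highest weight $(k,n\alpha+\ell)$ has
a highest weight vector of parity $k\bmod2$, as required.
\end{proof}

\begin{remark}
In~\cite{GHKKW} the numbers $m^{(n)}_{k,\ell}$ count simple direct summands. Any
decomposition into simple summands refines to a composition series, so they agree
with~\eqref{mult}. The recursion given there is the identity
$(1+x)(1+y)s_k=s_k+xy\,s_k+s_{k+1}+xy\,s_{k-1}$, with $s_{-1}=0$.
\end{remark}

\section{Links--Gould invariants}

\subsection{Long knots and their parallels}

Let $\RT_M(T)$ be the Reshetikhin--Turaev operator of a framed oriented tangle $T$
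with all strands colored by the weight module $M$. Let $T$ be a $(1,1)$-tangle of
writhe zero with closure $L$, and let $V(k,\beta)$ be generic, hence simple. By
definition,
\begin{equation}
\label{LGdef}
\RT_{V(k,\beta)}(T)=\LG^{(k+1)}_L(q^\beta,q)\,\id\,.
\end{equation}

Now let $T$ be the $0$-framed long knot with closure $K$, and write $z_M=\RT_M(T)$.
We use two formal properties of the Reshetikhin--Turaev functor of any ribbon
category~\cite[Ch.~I]{Tu}.

\begin{enumerate}
\item[(a)] A morphism $h\colon M\to M'$ slides from one end of $T$ to the other, so
$z_{M'}h=hz_M$. Applied to inclusions and quotient maps, this shows that $z_M$
preserves submodules and induces $z_{M'}$ on each subquotient $M'$ of $M$.
\item[(b)] A strand colored by a tensor product may be replaced by parallel strands
colored by the factors. So $z_{V^{\otimes n}}$ is the operator of $n$ parallel copies
of $T$ colored by $V$.
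\end{enumerate}

\subsection{Proof of Theorem~\ref{thm.cable}}

Assume~\eqref{gen}, and put $N=V^{\otimes(n-1)}$. Take $n$ parallel copies of $T$ and
close the last $n-1$ of them on the right. The result is a $(1,1)$-tangle of writhe
zero whose closure is $K^{(n,0)}$. By (b) and~\eqref{LGdef},
\[
\ptr_N(z_{V\otimes N})=\LG^{(1)}_{K^{(n,0)}}(q^\alpha,q)\,\id_V\,.
\]
Theorem~\ref{thm.trace}, with $M=V$ and $g=z_{V\otimes N}$, turns this into
\[
\md(0,\alpha)\,\LG^{(1)}_{K^{(n,0)}}(q^\alpha,q)
=\str_{V^{\otimes n}}\big(z_{V^{\otimes n}}\,\omega\big)\,.
\]
By (a), the operator on the right preserves a composition series of $V^{\otimes n}$
and induces $z_{M'}\omega$ on each factor $M'$. Its supertrace is the sum of the
supertraces on the factors. By Lemma~\ref{lem.fusion} and~\eqref{LGdef}, this sum is
\[
\sum_{k+\ell\leq n-1}m^{(n)}_{k,\ell}\;\md(k,n\alpha+\ell)\,
\LG^{(k+1)}_K(q^{n\alpha+\ell},q)\,.
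\]
Lemma~\ref{lem.dim} shows that $\md(0,\alpha)\neq0$ and that
$\md(k,n\alpha+\ell)/\md(0,\alpha)=A^{(n)}_{k,\ell}(q^\alpha,q)$.

This proves~\eqref{cable} whenever $q$ is not a root of unity and the denominators
are nonzero. These values include all real $q>1$ and $\alpha>0$, so~\eqref{cable}
holds as an identity of rational functions in $q^\alpha$ and $q$. \qed

\begin{remark}
The Links--Gould polynomial of a link does not depend on which component is cut, but
the proof makes no hidden use of this. Isotopies in a tubular neighborhood of $K$
permute the components of $K^{(n,0)}$ transitively, so every choice gives the same
tangle.
\end{remark}

\begin{remark}
The signs can be checked at $n=2$. With $\phi_j=(q^{2(2\alpha+j)}-1)^{-1}$, the three
composition factors of $V^{\otimes2}$ have
\[
\md(0,2\alpha)=\phi_0-\phi_1,\qquad \md(0,2\alpha+1)=\phi_1-\phi_2,\qquad
\md(1,2\alpha)=\phi_2-\phi_0\,.
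\]
These add up to zero, which is the Links--Gould polynomial of the $2$-component
unlink.
\end{remark}

\end{document}
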